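\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\lm}{{\lambda/\mu}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\rev}{\mathrm{rev}}

\begin{document}

\title[Skew dual canonical Grothendieck polynomials]{A Littlewood--Richardson Formula for Skew Dual Canonical Grothendieck Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The refined dual canonical stable Grothendieck polynomial counts marked reverse plane partitions, with one family of parameters for the rows and another for the columns. We prove that it is Schur positive for every skew shape, with both families kept as indeterminates. The proof gives a subtraction-free formula for the Schur coefficients, in terms of walks in the symmetric group and Schubert structure constants.
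\end{abstract}

\maketitle

\section{Introduction}

Lam and Pylyavskyy \cite{LP} defined the dual stable Grothendieck polynomial $g_\lm(x)$ as a generating function for reverse plane partitions. Galashin \cite{Ga} built a crystal on these objects and deduced a Littlewood--Richardson rule for $g_\lm(x)$. His rule keeps track of a parameter $\beta_r$ for each pair of adjacent rows. Hwang, Jang, Kim, Song and Song \cite{H1,H2} added a parameter $\alpha_c$ for each pair of adjacent columns, and proved that the resulting function $g_\lm(x;\alpha,\beta)$ is Schur positive when $\mu=\emptyset$. We prove Schur positivity for all skew shapes. In place of a crystal we use two operators on the cohomology of the flag variety, one for the rows and one for the columns, both of which are nonnegative in the Schubert basis.

\subsection{Main results}

Fix $m,k\geq1$ and put $N=m+k$. For a partition $\lambda$ with at most $m$ rows and $k$ columns, define $w_\lambda,\widetilde\lambda\in S_N$ by
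\[
w_\lambda(i)=\lambda_{m+1-i}+i,\qquad \widetilde\lambda(i)=\lambda_i+m+1-i\qquad(1\leq i\leq m).
\]
The last $k$ values are increasing in $w_\lambda$ and decreasing in $\widetilde\lambda$. Let $\sigma_u$, for $u\in S_N$, be the Schubert classes, and write
\[
s_\nu(z_1,\dots,z_m)\,\sigma_u=\sum_w c_{u,\nu}^w\,\sigma_w,\qquad F_{u,w}(x)=\sum_\nu c_{u,\nu}^w\,s_\nu(x).
\]
The $c_{u,\nu}^w$ are Schubert structure constants, so they are nonnegative integers. The $F_{u,w}$ are the skew Schubert functions of Bergeron and Sottile \cite{BS}, and $F_{w_\mu,w_\lambda}=s_\lm$.

In Subsection \ref{sec:operators} we define a row operator $R$ and a column operator $C$. Each is an explicit sum of products of divided differences and Pieri multiplications. Consequently the coefficients in
\[
RC\,\sigma_{\widetilde\mu}=\sum_{u\in S_N}K_{\mu,u}(\alpha,\beta)\,\sigma_u
\]
lie in $\Z_{\geq0}[\alpha,\beta]$ and count weighted walks from $\widetilde\mu$ to $u$.

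\begin{theorem}\label{thm:main}
For all partitions $\mu\subseteq\lambda$ with at most $m$ rows and $k$ columns,
\[
g_\lm(x;\alpha,\beta)=\sum_{u\in S_N}K_{\mu,u}(\alpha,\beta)\,F_{u,w_\lambda}(x).
\]
\end{theorem}

Taking the coefficient of a Schur function gives the following.

\begin{corollary}\label{cor:LR}
For every skew shape $\lm$ we have $g_\lm(x;\alpha,\beta)=\sum_\nu a_\lm^\nu\,s_\nu(x)$, where
\[
a_\lm^\nu=\sum_{u\in S_N}K_{\mu,u}(\alpha,\beta)\,c_{u,\nu}^{w_\lambda}\ \in\ \Z_{\geq0}[\alpha,\beta].
\]
\end{corollary}

At $\alpha=0$ the coefficients of $a_\lm^\nu$ are the numbers counted by the refined rule of \cite{Ga}. At $\alpha=\beta=0$ they are the Littlewood--Richardson coefficients. For the multilinear terms, the structure constants that we need have a known combinatorial rule.

\begin{corollary}\label{cor:puzzles}
The coefficient in $a_\lm^\nu$ of any squarefree monomial in $\alpha$ and $\beta$ is an explicit sum of structure constants of flag varieties with at most three steps. It is therefore counted by the puzzles of Knutson and Zinn-Justin \cite{KZJ}.
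\end{corollary}

\begin{remark}
The range of parameters cannot be enlarged. Dominoes give the functions $s_2+\alpha_cs_1$ and $s_{11}+\beta_rs_1$. So for real parameters, all $g_\lm(x;\alpha,\beta)$ are Schur positive if and only if all $\alpha_c$ and $\beta_r$ are nonnegative.
\end{remark}

\begin{remark}
We do not obtain a combinatorial rule in the strict sense for every coefficient, since none is known for $c_{u,\nu}^w$ in general. Besides the case of Corollary \ref{cor:puzzles}, our formula becomes such a rule when $\nu$ is a hook, by \cite{So}, or has two rows, by \cite{Yu}. Corollary \ref{cor:LR} also implies that marked reverse plane partitions of any skew shape carry some crystal structure preserving the exponents of $\alpha$ and $\beta$. We do not construct explicit crystal operators.
\end{remark}

\subsection{Previous research}

Schur positivity of $g_\lm(x;\alpha,\beta)$ was known in two situations. The first is that of straight shapes. It is due to Yeliussizov \cite{Ye} when each family of parameters is constant, and to Hwang et al.\ \cite[Theorem 1.5]{H1} in general. The proof in \cite{H1} uses lattice paths. For a skew shape the Jacobi--Trudi determinant contains the parameters with both signs, so that argument does not apply directly.

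The second situation is that one family of parameters vanishes. For $\alpha=0$ the function was introduced in \cite{GGL}, and its Schur expansion is the result of \cite{Ga}. The case $\beta=0$ follows by applying the involution $\omega$, which transposes the shape and exchanges $\alpha$ with $\beta$ \cite{H1}. Hawkes and Scrimshaw \cite{HS} gave a crystal for the case $\beta=0$. They observed that it does not combine in any simple way with the crystal of \cite{Ga}, and left the construction of a common crystal open.

The crystal of \cite{Ga} has also been extended to set-valued reverse plane partitions by Guo, Kang and Liu \cite{GKL}, and to their flagged version by Kundu \cite{Ku}. These extensions have no column parameters; they neither contain our result nor follow from it. To our knowledge, positivity for skew shapes with both $\alpha$ and $\beta$ present is new, even when each family is constant.

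We use the Jacobi--Trudi formula of \cite{H2} and standard facts of Schubert calculus. The determinant in Lemma \ref{lem:G} is the refined canonical Grothendieck polynomial of \cite{H1}, and the first step in its proof is a variant of the construction of Kempf and Laksov \cite{KL}. The new ingredient is the positive expansion in Lemma \ref{lem:factor}.

\subsection{The structure of the paper}

The remainder of this section fixes notation and defines $R$ and $C$. In Section \ref{sec:proofs} we show that $RC$ factors into one divided difference and two multiplications. We then compare this factorization with the Jacobi--Trudi formula to prove Theorem \ref{thm:main}, and finish with the proof of Corollary \ref{cor:puzzles}.

\subsection{Preliminaries}

\subsubsection{Marked reverse plane partitions}

A \emph{marked reverse plane partition} of shape $\lm$ is a filling $T$ by positive integers that weakly increase along rows and down columns, in which some boxes are marked. The box $(i,j)$ may be marked only if $(i,j+1)\in\lm$ and $T(i,j)=T(i,j+1)$. The weight of the box $(i,j)$ is
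\[
\begin{cases}
\alpha_j&\text{if it is marked},\\
\beta_{i-1}&\text{if it is unmarked, $(i-1,j)\in\lm$ and $T(i-1,j)=T(i,j)$},\\
x_{T(i,j)}&\text{otherwise}.
\end{cases}
\]
The weight of $T$ is the product of the weights of its boxes, and $g_\lm(x;\alpha,\beta)$ is the sum of the weights of all $T$. In the notation of \cite{H1,H2} this function is $g_\lm(x;-\alpha,\beta)$.

If $\lambda$ has at most $k$ columns then $\alpha_k$ does not occur, and we set $\alpha_k=0$ throughout. Put $\Omega(z)=\prod_l(1-x_lz)^{-1}$ and
\[
\psi_i(z)=\frac{\prod_{c<\lambda_i}(1+\alpha_cz)}{\prod_{r<i}(1-\beta_rz)},\qquad
\varphi_j(z)=\frac{\prod_{r<j}(1-\beta_rz)}{\prod_{c\leq\mu_j}(1+\alpha_cz)}.
\]
We expand these in nonnegative powers of $z$ and write $\CT$ for the constant term. The Jacobi--Trudi formula \cite[Theorem 1.4]{H2}, with trivial flags, states that
\begin{equation}\label{eq:JT}
g_\lm(x;\alpha,\beta)=\det\Big(\CT\ \Omega(z)\cdot z^{i-\lambda_i}\psi_i(z)\cdot z^{\mu_j-j}\varphi_j(z)\Big)_{i,j=1}^m .
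\end{equation}

\subsubsection{Schubert classes}

A reference for the facts below is \cite[Chapters 9 and 10]{FuY}. Let $\HH$ be the cohomology ring of the variety of complete flags $E_\bullet$ in $\CC^N$. It is the quotient of $\Z[z_1,\dots,z_N]$ by the symmetric polynomials without constant term, where $z_i=-c_1(E_i/E_{i-1})$. The classes $\sigma_w$ form a basis, and their structure constants are nonnegative by Kleiman's transversality theorem \cite{Kl}. We write $[\sigma_w]f$ for the coefficient of $\sigma_w$ in $f$. We extend scalars to power series in $\alpha$ and $\beta$ when needed.

Let $\partial_if=(f-s_if)/(z_i-z_{i+1})$, and let $\partial_v=\partial_{i_1}\cdots\partial_{i_l}$ for a reduced word $v=s_{i_1}\cdots s_{i_l}$. We write $\partial_{[n]}$ when $v$ is the longest element of $S_n$. This operator antisymmetrizes in $z_1,\dots,z_n$ and divides by the Vandermonde product, and it satisfies $\partial_{[n]}=\partial_1\cdots\partial_{n-1}\partial_{[n-1]}$. We write $\partial_P$ when $v$ is the longest element of $S_m\times S_k$.

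\begin{enumerate}
\item[(S1)] We have $\partial_i\sigma_w=\sigma_{ws_i}$ if $w(i)>w(i+1)$, and $\partial_i\sigma_w=0$ otherwise.
\item[(S2)] The product $h_p(z_1,\dots,z_d)\,\sigma_u$ is the sum of $\sigma_w$ over all $w\in S_N$ that can be written as $u\,t_{a_1b_1}\cdots t_{a_pb_p}$, where $a_j\leq d<b_j$, the $b_j$ are distinct, and each transposition raises the length by one \cite{So}.
\item[(S3)] The ring involution $\iota\colon z_i\mapsto-z_{N+1-i}$ satisfies $\iota\sigma_w=\sigma_{w_0ww_0}$ and $\iota\partial_i\iota=\partial_{N-i}$. Here $w_0$ is the longest element of $S_N$.
\item[(S4)] If $\rho_1>N-p$, then $s_\rho(z_1,\dots,z_p)=0$ in $\HH$. If $\mu$ fits in the $m\times k$ rectangle, then $s_\mu(z_1,\dots,z_m)=\sigma_{w_\mu}=\partial_P\sigma_{\widetilde\mu}$.
\item[(S5)] We have $[\sigma_w]f=[\sigma_{w_0}](\sigma_{w_0w}f)$ and $[\sigma_{w_0}]f=[\sigma_{w_{(k^m)}}]\partial_Pf$. Moreover $w_0w_\lambda=\widetilde{\lambda^\vee}$, where $\lambda^\vee_i=k-\lambda_{m+1-i}$.
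\end{enumerate}

\subsection{The row and column operators}\label{sec:operators}

Products of operators act from right to left, and a polynomial or power series stands for the operator of multiplication by it. Put
\[
H_d(b)=\prod_{i=1}^d\frac1{1-bz_i}=\sum_{p\geq0}b^p\,h_p(z_1,\dots,z_d),\qquad H_0(b)=1 .
\]
An \emph{antichain} in $[n-1]=\{1,\dots,n-1\}$ is a set $\A$ of nonempty intervals of $[n-1]$, none of which contains another. Its intervals have distinct left endpoints and distinct right endpoints. Let $d_r=d_r(\A)$ be the number of intervals of $\A$ that contain $r$. Let $i_r=i_r(\A)$ be the size of the interval with right endpoint $r$, or $0$ if there is none.

\begin{definition}
For parameters $b=(b_1,\dots,b_{n-1})$, put
\[
T_n(b)=\sum_\A W_{n-1}\cdots W_2W_1,\qquad W_r=b_r^{d_r}\,\partial_{i_r+1}\partial_{i_r+2}\cdots\partial_r\,H_{d_r}(b_r),
\]
where $\A$ runs over the antichains in $[n-1]$. The \emph{row operator} is $R=T_m(\beta)$, and the \emph{column operator} is $C=\iota\,T_k(\alpha)\,\iota$.
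\end{definition}

By (S1)--(S3), the matrices of $R$ and $C$ in the Schubert basis have entries in $\Z_{\geq0}[\alpha,\beta]$. The walks counted by $K_{\mu,u}$ consist of a pair of antichains together with the steps (S1) and (S2) that these antichains prescribe.

\begin{example}
With $\theta_r=b_r/(1-b_rz_1)$ we have $T_1=1$, $T_2=\partial_1+\theta_1$ and
\[
T_3=\partial_1\partial_2\partial_1+\partial_1\partial_2\theta_1+\theta_2\partial_2\partial_1+\theta_2\partial_2\theta_1+\theta_2\partial_1\theta_1 .
\]
Let $m=k=2$ and $\lm=(2,2)/(1)$, so that $\widetilde\mu=3142$ and $w_\lambda=3412$. Omitting the $\sigma_u$ with $u\not\leq3412$, we find
\[
RC\,\sigma_{3142}=\sigma_{1324}+\alpha_1\sigma_{1342}+\beta_1\sigma_{3124}+\alpha_1\beta_1\sigma_{3142}+\cdots.
\]
These four terms give $g_\lm=s_{21}+\alpha_1s_{11}+\beta_1s_2+\alpha_1\beta_1s_1$.
\end{example}

\section{Properties of the row and column operators}\label{sec:proofs}

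We begin with a form of the Leibniz rule.

\begin{lemma}\label{lem:Leibniz}
Let $L_1(t),\dots,L_n(t)$ be polynomials whose coefficients do not involve $z$, and put $P_i=L_1\cdots L_i$. Suppose that $\deg P_i\leq i$ for all $i<n$. Let $(-1)^ip_i$ be the coefficient of $t^i$ in $P_i$, with $p_0=1$. If $\chi$ is symmetric in $z_1,\dots,z_{n-1}$, then
\[
\partial_1\cdots\partial_{n-1}P_n(z_n)\,\chi=\sum_{i=0}^{n-1}p_i\,L_{i+1}(z_{i+1})\,\partial_{i+1}\,L_{i+2}(z_{i+2})\cdots\partial_{n-1}\,L_n(z_n)\,\chi .
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. The function $\xi=L_n(z_n)\chi$ is symmetric in $z_1,\dots,z_{n-1}$, and
\[
\partial_{n-1}\big(P_{n-1}(z_n)\,\xi\big)=P_{n-1}(z_{n-1})\cdot\partial_{n-1}\xi+\xi\cdot\partial_{n-1}\big(P_{n-1}(z_n)\big).
\]
Apply $\partial_1\cdots\partial_{n-2}$ to both sides. Since $\partial_{n-1}\xi$ is symmetric in $z_1,\dots,z_{n-2}$, the induction hypothesis turns the first summand into the terms with $i\leq n-2$. The second summand becomes $\xi\cdot\partial_1\cdots\partial_{n-1}(P_{n-1}(z_n))$. The operator $\partial_1\cdots\partial_{n-1}$ kills $z_n^e$ for $e<n-1$ and sends $z_n^{n-1}$ to $(-1)^{n-1}$. So this summand equals $p_{n-1}\xi$, which is the term with $i=n-1$.
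\end{proof}

The next lemma is the source of positivity: its right side contains minus signs, and its left side does not.

\begin{lemma}\label{lem:factor}
We have the identity of operators
\[
T_n(b)=\prod_{r=1}^{n-1}H_{n-r}(b_r)\cdot\partial_{[n]}\cdot\prod_{r=1}^{n-1}\prod_{j=r+1}^n(1-b_rz_j).
\]
\end{lemma}

\begin{proof}
We build an antichain by choosing its intervals in decreasing order of right endpoint. Let $1\leq l\leq n$, and let $\A$ be an antichain in $[n-1]$ all of whose right endpoints are at least $l$. For $r<l$ put $\gamma_r=l-r+d_r(\A)$, and define
\[
U_l(\A)=\prod_{r<l}H_{\gamma_r}(b_r)\cdot\partial_{[l]}\cdot J_l,\qquad J_l=\prod_{r<l}\ \prod_{j=r+1}^l(1-b_rz_j).
\]
The right side of the lemma is $U_n(\emptyset)$, and $U_1(\A)=1$.

Suppose $l\geq2$. Put $\A_0=\A$, and $\A_i=\A\cup\{[l-i,l-1]\}$ for $1\leq i\leq l-1$. Call $i$ \emph{allowed} if $\A_i$ is an antichain. This happens exactly when $i=0$ or $d_{l-i}(\A)=0$. We claim that
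\begin{equation}\label{eq:rec}
U_l(\A)=\sum_{i\text{ allowed}}b_{l-i}\cdots b_{l-1}\ \partial_{i+1}\cdots\partial_{l-1}\ H_{d_{l-1}(\A_i)}(b_{l-1})\ U_{l-1}(\A_i).
\end{equation}
The lemma follows by applying \eqref{eq:rec} for $l=n,n-1,\dots,2$. Indeed, every antichain arises exactly once, and its intervals together contribute the monomial $\prod_rb_r^{d_r}$. The intervals added after the step $l$ do not contain $l-1$, so $d_{l-1}(\A_i)$ is already the final value of $d_{l-1}$.

We now prove \eqref{eq:rec}. The intervals of $\A$ have distinct left endpoints, and none of them ends before $l$. Thus $d_1(\A)\leq1$, and $d_{r+1}(\A)-d_r(\A)\in\{0,1\}$ for $r\leq l-2$. It follows that
\[
l\geq\gamma_1\geq\dots\geq\gamma_{l-1}\geq1,\qquad\gamma_r\geq l-r .
\]
For $1\leq j\leq l$, let $L_j(t)$ be the product of $1-b_rt$ over those $r<l$ with $\gamma_r=j$. For $1\leq i<l$, the indices $r$ with $\gamma_r\leq i$ lie in $[l-i,l-1]$. They fill this interval if and only if $\gamma_{l-i}=i$, that is, if and only if $i$ is allowed. Hence Lemma \ref{lem:Leibniz} applies, with $p_i=b_{l-i}\cdots b_{l-1}$ for allowed $i$ and $p_i=0$ for all other $i$.

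We have $J_l=P_l(z_l)J_{l-1}$, and $P_l(z_l)$ commutes with $\partial_{[l-1]}$. Therefore
\[
\partial_{[l]}J_l=\partial_1\cdots\partial_{l-1}\,P_l(z_l)\,\partial_{[l-1]}J_{l-1}.
\]
The image of $\partial_{[l-1]}$ is symmetric in $z_1,\dots,z_{l-1}$, so Lemma \ref{lem:Leibniz} gives
\[
U_l(\A)=\sum_{i\text{ allowed}}p_i\prod_{r<l}H_{\gamma_r}(b_r)\cdot L_{i+1}(z_{i+1})\,\partial_{i+1}\cdots\partial_{l-1}\,L_l(z_l)\cdot\partial_{[l-1]}J_{l-1}.
\]
Fix an allowed $i$. We move each factor $H_{\gamma_r}(b_r)$ to the right until it reaches $\partial_{[l-1]}$, using that $H_d(b_r)$ commutes with $\partial_j$ for $j\neq d$.
\begin{itemize}
\item If $r\geq l-i$, then $\gamma_r\leq i$, and the factor commutes with all of $\partial_{i+1},\dots,\partial_{l-1}$.
\item If $r<l-i$, then $\gamma_r>i$. The factor passes $\partial_{i+1},\dots,\partial_{\gamma_r-1}$ and absorbs the term $1-b_rz_{\gamma_r}$ of $L_{\gamma_r}(z_{\gamma_r})$. It becomes $H_{\gamma_r-1}(b_r)$, which passes $\partial_{\gamma_r},\dots,\partial_{l-1}$.
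\end{itemize}
This uses up all the $L_j$. In both cases the final subscript of the factor is $l-1-r+d_r(\A_i)$. The factors with $r<l-1$ therefore combine with $\partial_{[l-1]}J_{l-1}$ to form $U_{l-1}(\A_i)$, and the remaining one is $H_{d_{l-1}(\A_i)}(b_{l-1})$. This proves \eqref{eq:rec}.
\end{proof}

The operator $R$ involves only $z_1,\dots,z_m$, and $C$ involves only $z_{m+1},\dots,z_N$. Lemma \ref{lem:factor} and (S3) thus give
\begin{equation}\label{eq:RC}
RC=O\,\partial_P\,I,
\end{equation}
where
\begin{align*}
I&=\prod_{r=1}^{m-1}\prod_{i=r+1}^m(1-\beta_rz_i)\cdot\prod_{c=1}^{k-1}\prod_{i=m+1}^{N-c}(1+\alpha_cz_i),\\
O&=\prod_{r=1}^{m-1}\prod_{i=1}^{m-r}(1-\beta_rz_i)^{-1}\cdot\prod_{c=1}^{k-1}\prod_{i=m+c+1}^{N}(1+\alpha_cz_i)^{-1}.
\end{align*}
We next evaluate $\partial_PI$ on $\sigma_{\widetilde\mu}$. Write $\Delta=\prod_{1\leq a<a'\leq m}(z_a-z_{a'})$, and let $\mu'$ be the conjugate of $\mu$.

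\begin{lemma}\label{lem:G}
In $\HH$ we have $\partial_P(I\sigma_{\widetilde\mu})=G_\mu$, where
\[
G_\mu=\frac{\det\big(z_a^{\mu_j+m-j}\varphi_j(z_a)\big)_{a,j=1}^m}{\Delta}.
\]
\end{lemma}

\begin{proof}
Put
\[
M=\prod_{i=1}^mz_i^{\mu_i+m-i},\qquad \varepsilon_c=(-1)^{k-c}\,h_{k-c}(z_1,\dots,z_{\mu'_c},z_{N-c+1})\quad(1\leq c<k).
\]
The proof has two parts:
\begin{enumerate}
\item $M\varepsilon_1\cdots\varepsilon_{k-1}=\kappa\,\sigma_{\widetilde\mu}$ for some integer $\kappa$;
\item $\partial_P(IM\varepsilon_1\cdots\varepsilon_{k-1})=G_\mu$.
\end{enumerate}
Setting $\alpha=\beta=0$ in these two statements gives $\kappa s_\mu=s_\mu$ by (S4). So $\kappa=1$, and the lemma follows.

For the first part, fix a complete flag $V_\bullet$. The Schubert cell of $u\in S_N$ consists of the flags with $\dim(E_p\cap V_q)=\#\{i\leq p:u(i)\leq q\}$ for all $p,q$. Its closure $X_u$ has class $\sigma_{w_0u}$. Let $v=w_0\widetilde\mu$ and $q_c=k-c+\mu'_c$. Then $v(i)=k-\mu_i+i$ for $i\leq m$, and $v(N-c+1)=q_c+1$. Consider the closed set $Z$ of flags that satisfy
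\begin{equation}\label{eq:Z}
E_i\subseteq V_{k-\mu_i+i}\quad(1\leq i\leq m),\qquad V_{q_c}\subseteq E_{N-c}\quad(1\leq c<k).
\end{equation}
It is a union of Schubert cells, and it contains the cell of $v$. If it contains the cell of $u$, then $u(i)\leq v(i)$ for $i\leq m$ and $u(i)\geq v(i)$ for $i\geq m+2$. The tableau criterion for the Bruhat order then gives $u\leq v$. Hence $Z=X_v$, whose class is $\sigma_{\widetilde\mu}$.

We impose the conditions \eqref{eq:Z} one at a time, first for $i=1,\dots,m$ and then for $c=1,\dots,k-1$. On the locus where the earlier conditions hold, each new condition is the vanishing of a map of vector bundles:
\[
E_i/E_{i-1}\to\CC^N/V_{k-\mu_i+i}\qquad\text{or}\qquad V_{q_c}/E_{\mu'_c}\to E_{N-c+1}/E_{N-c}.
\]
The second map is defined there because $E_{\mu'_c}\subseteq V_{q_c}\subseteq E_{N-c+1}$ and $E_{\mu'_c}\subseteq E_{N-c}$. The first map is a section of a bundle of rank $\mu_i+m-i$, whose top Chern class is $z_i^{\mu_i+m-i}$. The source of the second map has rank $k-c$ and Chern classes $h_j(z_1,\dots,z_{\mu'_c})$, and its target has first Chern class $-z_{N-c+1}$. So the second map is a section of a bundle of rank $k-c$, whose top Chern class is $\varepsilon_c$.

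The product of a cycle with a top Chern class is represented by a cycle on the zero locus of any section \cite[Section 14.1]{FuI}. Thus $M\varepsilon_1\cdots\varepsilon_{k-1}$ is represented by a cycle on $X_v$. Its degree $|\mu|+\binom m2+\binom k2$ equals the codimension of the irreducible variety $X_v$. This proves the first part.

For the second part, fix $c$ and put $d=k-c$ and $p=\mu'_c$. We claim that, as polynomials,
\begin{equation}\label{eq:interp}
\partial_{m+1}\cdots\partial_{N-c}\Big(\varepsilon_c\prod_{i=m+1}^{N-c}(1+\alpha_cz_i)\Big)=\sum_{j=0}^d(-\alpha_c)^jh_j(z_1,\dots,z_p).
\end{equation}
Denote $z_{m+1},\dots,z_{N-c+1}$ by $y_0,\dots,y_d$. The expression in parentheses is symmetric in $y_0,\dots,y_{d-1}$, so the left side equals
\[
\sum_{a=0}^d(-1)^d\,h_d(z_1,\dots,z_p,y_a)\prod_{a'\neq a}\frac{1+\alpha_cy_{a'}}{y_{a'}-y_a}.
\]
Both sides of \eqref{eq:interp} have degree at most $d$ in $\alpha_c$. At each of the $d+1$ points $\alpha_c=-1/y_a$, both equal $y_a^{-d}h_d(z_1,\dots,z_p,y_a)$. This proves \eqref{eq:interp}.

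Suppose $p>0$. Then $M$ is divisible by $(z_1\cdots z_p)^{c+m-p}$, because $\mu_p\geq c$. For $j>d$, the product of this monomial with $h_j(z_1,\dots,z_p)$ is a Schur polynomial in $z_1,\dots,z_p$ whose first part exceeds $N-p$. It vanishes in $\HH$ by (S4). So after multiplication by $M$, the right side of \eqref{eq:interp} may be replaced by $\prod_{i\leq p}(1+\alpha_cz_i)^{-1}$. The same is trivially true for $p=0$.

The operator $\partial_P$ is obtained by applying $\partial_{m+1}\cdots\partial_{N-c}$ for $c=k-1,\dots,1$ in this order, and then $\partial_{[m]}$. At the step $c$, the factors belonging to smaller values of $c$ are symmetric in $z_{m+1},\dots,z_{N-c+1}$. The results of the earlier steps involve only $z_1,\dots,z_m$. Hence \eqref{eq:interp} applies at every step, and we get
\[
\partial_P(IM\varepsilon_1\cdots\varepsilon_{k-1})=\partial_{[m]}\Big(\prod_{j=1}^mz_j^{\mu_j+m-j}\varphi_j(z_j)\Big)=G_\mu .\qedhere
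\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $s_\nu$ for $s_\nu(z_1,\dots,z_m)$. The coefficient of $s_\nu(x)$ on the right side of the theorem is $A_\nu=[\sigma_{w_\lambda}](s_\nu\,RC\,\sigma_{\widetilde\mu})$. By \eqref{eq:RC} and Lemma \ref{lem:G} it equals $[\sigma_{w_\lambda}](s_\nu G_\mu O)$. Since $s_\nu G_\mu$ commutes with $\partial_P$, (S5) gives
\begin{equation}\label{eq:pair}
A_\nu=[\sigma_{w_{(k^m)}}]\Big(s_\nu\,G_\mu\,\partial_P\big(O\,\sigma_{\widetilde{\lambda^\vee}}\big)\Big).
\end{equation}

Let $I^\rev$ be obtained from $I$ by the substitutions $\beta_r\mapsto\beta_{m-r}$ for $1\leq r<m$ and $\alpha_c\mapsto\alpha_{k-c}$ for $1\leq c<k$. Because $\prod_{i=1}^N(1+\alpha_cz_i)=1$ in $\HH$, we have
\[
O=I^\rev\prod_{a=1}^m\tau(z_a),\qquad\tau(z)=\frac{\prod_{c<k}(1+\alpha_cz)}{\prod_{r<m}(1-\beta_rz)}.
\]
Apply Lemma \ref{lem:G} to $\lambda^\vee$ with the reversed parameters. For $i=m+1-j$, the series that plays the role of $\varphi_j$ is
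\[
\frac{\prod_{i\leq r<m}(1-\beta_rz)}{\prod_{\max(\lambda_i,1)\leq c<k}(1+\alpha_cz)}=\frac{\psi_i(z)}{\tau(z)},
\]
and $\lambda_j^\vee+m-j=k-1+i-\lambda_i$. Reversing the order of the columns of the determinant, we obtain
\begin{equation}\label{eq:outer}
\partial_P\big(O\,\sigma_{\widetilde{\lambda^\vee}}\big)=(-1)^{\binom m2}\,\frac{\det\big(z_a^{k-1+i-\lambda_i}\psi_i(z_a)\big)_{a,i=1}^m}{\Delta}.
\end{equation}

Let $f$ be a symmetric polynomial in $z_1,\dots,z_m$. By (S4), $[\sigma_{w_{(k^m)}}]f$ is the coefficient of $s_{(k^m)}$ in $f$, which is
\[
\frac1{m!}\CT\ f\,\Delta\,\det\big(z_a^{-(k+m-j)}\big)=\frac{(-1)^{\binom m2}}{m!}\CT\ \frac{f\,\Delta^2}{(z_1\cdots z_m)^{N-1}} .
\]
Combining this with \eqref{eq:pair} and \eqref{eq:outer} gives
\[
A_\nu=\frac1{m!}\CT\ s_\nu\,\det\big(z_a^{i-\lambda_i}\psi_i(z_a)\big)\det\big(z_a^{\mu_j-j}\varphi_j(z_a)\big).
\]
Now multiply by $s_\nu(x)$ and sum over $\nu$. By the Cauchy identity,
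\[
\sum_\nu A_\nu\,s_\nu(x)=\frac1{m!}\CT\ \prod_{a=1}^m\Omega(z_a)\cdot\det\big(z_a^{i-\lambda_i}\psi_i(z_a)\big)\det\big(z_a^{\mu_j-j}\varphi_j(z_a)\big).
\]
Expand both determinants and take the constant term in each variable separately. The result is the determinant \eqref{eq:JT}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:puzzles}]
Consider the coefficient of a squarefree monomial in $T_n(b)$. Only the constant terms of the series $H_{d_r}(b_r)$ contribute to it. So it is a sum, over the antichains whose $d_r$ are the exponents of the monomial, of the operators $\partial_v$ with
\[
v=v_{n-1}\cdots v_1,\qquad v_r=s_{i_r+1}\cdots s_r .
\]
The permutation $v_r$ sends $r+1$ to $i_r+1$ and is increasing on $[r]$. Hence exactly $r-i_r$ of the values $v(1),\dots,v(r)$ exceed $v(r+1)$. In particular the word above is reduced, and $v(r+1)$ is a left-to-right minimum of $v$ if and only if $i_r=0$.

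We claim that the values of $v$ which are not left-to-right minima are decreasing. Let $r<r'$ be consecutive indices with $i_r,i_{r'}>0$, and suppose that $v(r+1)<v(r'+1)$. The values between these two are left-to-right minima, so they are smaller than both. Thus every value that precedes and exceeds $v(r'+1)$ also precedes and exceeds $v(r+1)$. This gives $r'-i_{r'}\leq r-i_r$, so the interval ending at $r'$ contains the interval ending at $r$, a contradiction.

Suppose $v$ has $d$ left-to-right minima. Then $v=v'\,w^{(d)}\,v''$, with the following three factors.
\begin{itemize}
\item The permutation $v''$ sends the positions of the minima to $[d]$, preserving the order among these positions and among the others.
\item The permutation $w^{(d)}$ is the longest element of $S_d\times S_{n-d}$.
\item The permutation $v'$ sends $[d]$ to the values of the minima, and is increasing on $[d]$ and on its complement.
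\end{itemize}
Two minima, or two non-minima, are exchanged only by $w^{(d)}$. A minimum and a non-minimum are exchanged by $v''$ if the minimum comes later, and by $v'$ if the minimum is larger. These cannot both happen. So the lengths add, and $\partial_v=\partial_{v'}\partial_{w^{(d)}}\partial_{v''}$.

Factor in this way one term of $R$ and one term of $C$. The class $s_\nu(z_1,\dots,z_m)$ commutes with every $\partial_i$ for $i\neq m$. We may therefore multiply by it after the two middle factors have been applied to $\sigma_{\widetilde\mu}$, and before the two left factors. At that moment the class is either $0$ or a single $\sigma_u$ whose descents lie in a set of the form $\{d,m,N-d'\}$. By (S1), applying the left factors and taking the coefficient of $\sigma_{w_\lambda}$ gives either $0$ or the coefficient of a single $\sigma_w$. So each pair of antichains contributes $0$ or one number $c_{u,\nu}^w$. Both $\sigma_u$ and $s_\nu(z_1,\dots,z_m)$ are pulled back from the variety of flags with dimensions $d$, $m$ and $N-d'$. This variety has at most three steps, and its structure constants are counted by puzzles \cite{KZJ}.
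\end{proof}

\end{document}
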